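\documentclass[a4paper,10pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{definition}[subsubsection]{Definition}
\setlist[enumerate]{label=\normalfont(\roman*)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dimv}{\underline{\dim}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
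\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mss}{\mathrm{M}^{\theta\text{-}\mathrm{ss}}_d}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Square root bounds for global generation and very ampleness\\ of determinantal line bundles on quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the determinantal line bundle on an $n$-dimensional moduli space of semistable complex representations of an acyclic quiver. We show that $L^{\otimes m}$ is globally generated as soon as $m^2\geq 12(n-1)$, whatever the quiver, the dimension vector and the stability function. When every semistable representation is stable, three times this power is very ample. Both bounds have the order of the square root of those in Fujita's conjecture. The proof passes to the preprojective algebra, where it combines reflections, rigid presentations and a rank inequality in division algebras.
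\end{abstract}

\tableofcontents

\section{Introduction}

Moduli spaces of quiver representations parameterize configurations of vector spaces and linear maps up to change of basis. Grassmannians, spaces of point configurations and spaces of matrix tuples are all examples. King \cite{King} constructed them as projective spectra of rings of semi-invariants, and these rings are spanned by determinants \cite{DW}. One would like to know how large the determinants must be before they define a morphism to projective space, or an embedding.

Belmans, Damiolini, Franzen, Hoskins, Makarova and Tajakka \cite{BDFHMT} gave a bound for global generation that is quadratic in the dimension vector. In \cite[Section~6.1]{BDFHMT} they compare it with two benchmarks. One is Fujita's conjecture, which is linear in the dimension of the variety; its freeness part, for adjoint bundles on smooth varieties, was recently proved in \cite{Fujita}. The other is Popa's conjecture for vector bundles on curves, whose bound grows like the square root of the dimension of the moduli space.

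We prove that a square root bound holds for all acyclic quivers, with an absolute constant. The argument has three steps:
\begin{enumerate}[label=(\arabic*)]
\item View a stable representation as a module over the preprojective algebra, and reflect it until its dimension vector lies in the fundamental set.
\item Show that a base point has a subquotient which is large at every vertex of its support, or else remains large after any union of Dynkin subgraphs is removed.
\item Find an extended Dynkin subgraph that turns this into a lower bound for the dimension of the moduli space.
\end{enumerate}

\paragraph{Main results.}
We work over $\CC$. Let $Q$ be an acyclic quiver, $d$ a dimension vector and $\theta$ a stability function for which the moduli space $\Mss$ is nonempty. Write $n=\dim\Mss$, and let $L_\theta$ be the ample determinantal line bundle on $\Mss$.

\begin{maintheorem}\label{thm:A}
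If $m$ is a positive integer with $m^2\geq 12(n-1)$, then $L_\theta^{\otimes m}$ is globally generated.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Suppose that $n\geq1$, and let $m_0$ be the least positive integer with $m_0^2\geq12(n-1)$.
\begin{enumerate}
\item\label{B1} If every $\theta$-semistable representation of dimension vector $d$ is $\theta$-stable, then $L_\theta^{\otimes m}$ is very ample for all $m\geq 3m_0$.
\item\label{B2} In general, the section ring of $L_\theta$ is generated in degrees less than $(n+1)m_0$, and $L_\theta^{\otimes m}$ gives a projectively normal embedding for all $m\geq 2nm_0$.
\end{enumerate}
\end{maintheorem}

Earlier bounds for global generation on quiver moduli are expressed through the dimension vector. Besides that of \cite{BDFHMT}, the work of Derksen--Makam \cite{DM} gives $m\geq\sum_{\theta_i>0}\theta_id_i-1$, and a recent theorem of Iwamasa \cite{Iwamasa} on noncommutative rank gives $m\geq\max_i d_i$. These quantities are not bounded by any function of $n$. Even in the fundamental set, whose combinatorics is studied by Domokos \cite{Domokos}, they need not be $O(\sqrt n)$: for $\widetilde E_8$ with a leaf $\infty$ at the extending vertex, the vector $d=n\delta+e_\infty$ has $1-\langle d,d\rangle=n$ and $\max_i d_i=6n$.

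Step (2) owes much to this literature. The use of division algebras goes back to Ivanyos--Qiao--Subrahmanyam \cite{IQS}. Lemma~\ref{lem:operator}, and the idea of applying it to coefficients of small rank, are Iwamasa's. Our version lets the two factors in his inequality come from different vertices, and it ignores all vertices in a chosen union of Dynkin subgraphs. This is what makes step (3) possible.

The results leave three questions open. First, we do not prove that the exponent $1/2$ in Theorem~\ref{thm:A} is optimal. Some positive exponent is needed: by \cite{DM}, the moduli space of $N^2$-tuples of $N\times N$ matrices, which has $n\leq N^4$, has base points for powers of order $\sqrt N$. Second, in the presence of strictly semistable points we obtain an embedding only from a power of order $n^{3/2}$. Third, we do not know whether the bound in Theorem~\ref{thm:B}\ref{B1} can be replaced by a constant.

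\paragraph{Comparison with vector bundles on curves.}
For bundles of rank $r$ on a curve, bounds quadratic in $r$ are due to Popa--Roth \cite{PR} for global generation and to Esteves--Popa \cite{EP} for separating points and stable tangent vectors. A linear bound for global generation, settling the freeness part of Popa's conjecture, is proved in \cite{Theta}, also by means of division algebras. In genus at least two the rank is at most of the order of the square root of the dimension. Nothing comparable holds for quivers, since Dynkin and extended Dynkin subgraphs can carry large vector spaces while contributing few moduli.

\paragraph{Structure of the paper.}
Section~\ref{sec:background} introduces the determinantal sections that we use and recalls two facts on preprojective algebras. Section~\ref{sec:vanishing} proves the main vanishing result, Theorem~\ref{thm:natural}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced from it in Section~\ref{sec:main}.

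\section{Background on quiver representations}\label{sec:background}

\subsection{Stability and determinantal line bundles}

Let $Q=(Q_0,Q_1,s,t)$ be a finite acyclic quiver. We denote the standard basis of $\ZZ^{Q_0}$ by $(e_i)$ and the simple representation at $i$ by $S(i)$. The Euler form and its symmetrization are
\[
\langle x,y\rangle=\sum_{i\in Q_0}x_iy_i-\sum_{a\in Q_1}x_{s(a)}y_{t(a)},\qquad (x,y)=\langle x,y\rangle+\langle y,x\rangle .
\]
We call $d\in\NN^{Q_0}$ \emph{fundamental} if $(d,e_i)\leq0$ for all $i$.

A stability function, or \emph{weight}, is a linear map $\theta\colon\ZZ^{Q_0}\to\ZZ$. We put $\theta_i=\theta(e_i)$ and $\theta(M)=\theta(\dimv M)$. A nonzero representation $M$ with $\theta(M)=0$ is \emph{semistable}, respectively \emph{stable}, if $\theta(N)\leq0$, respectively $\theta(N)<0$, for all $0\neq N\subsetneq M$.

The line bundle with fibers $\bigotimes_i(\det M_i)^{\otimes-\theta_i}$ descends to the ample line bundle $L_\theta$ on the projective variety $\Mss$, and its sections over the semistable stack descend with it \cite{BDFHMT}. The stable locus, if nonempty, is smooth of dimension $1-\langle d,d\rangle$, with tangent space $\Ext^1(M,M)$ at $M$.

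\subsection{Modules over the preprojective algebra}

The double $\overline Q$ has an additional arrow $a^*$ opposite to each $a\in Q_1$. Put $a^{**}=a$, $\varepsilon(a)=1$ and $\varepsilon(a^*)=-1$. For a representation $M$ of $\overline Q$ and a vertex $i$, consider
\[
M_i\xrightarrow{\ \out\ }\widetilde M_i:=\bigoplus_{a\in\overline Q_1,\ s(a)=i}M_{t(a)}\xrightarrow{\ \inn\ }M_i ,
\]
where $\out=(M_a)_a$ and $\inn=\sum_a\varepsilon(a)M_{a^*}$. The \emph{preprojective algebra} $\Pi$ is the quotient of $\CC\overline Q$ by the relations $\inn\circ\out=0$ at all vertices.

From now on, a \emph{module} is a finite-dimensional $\Pi$-module on which all sufficiently long paths act as zero. Stability is defined as above. A representation of $Q$ becomes a module by letting the new arrows act as zero. The dual $M^\vee$ of a module is again a module, with $a$ acting by the transpose of $M_{a^*}$. It is $(-\theta)$-stable if $M$ is $\theta$-stable.

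We use the following two known results.

\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item\label{known1} Let $\Pi$ be the preprojective algebra of a disjoint union of Dynkin quivers, which is finite-dimensional. For finitely generated projective modules $P_0,P_1$, the group $\Aut P_0\times\Aut P_1$ has an open orbit on $\Hom(P_1,P_0)$.
\item\label{known2} Let $\Pi$ be the preprojective algebra of an extended Dynkin quiver with minimal imaginary root $\delta$. If a module of dimension vector $c\delta$ is stable for some weight, then $c=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In \ref{known1} the algebra is $\tau$-tilting finite \cite{Mizuno}. Hence the cones of $g$-vectors of two-term silting complexes cover the real Grothendieck group \cite{DIJ}, and each is spanned by a lattice basis \cite{AIR}. So $[P_0]-[P_1]$ is the class of a two-term presilting complex. A minimal such complex has no summand common to its two terms \cite{AIR}, so after adding a contractible complex it has the form $p\colon P_1\to P_0$. The condition $\Hom(p,p[1])=0$ says that the orbit of $p$ is open.

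For \ref{known2}, Bellamy--Schedler \cite{BS} show that a $\theta$-stable module of dimension vector $d$ exists only if $1-\langle d,d\rangle>\sum_l(1-\langle d^l,d^l\rangle)$ for every decomposition of $d$ into at least two positive roots $d^l$ with $\theta(d^l)=0$. This fails for $c\delta=\delta+\dots+\delta$ when $c\geq2$.
\end{proof}

\subsection{Tests}\label{sec:tests}

We describe determinantal sections in a way that is compatible with reflections.

\begin{definition}
A \emph{shape} of weight $\theta$ is a collection of finite-dimensional vector spaces $(U_i,W_i)_{i\in Q_0}$ with $\dim U_i-\dim W_i=\theta_i$. It is \emph{reduced} if at each vertex $U_i=0$ or $W_i=0$. A \emph{test} $p$ of this shape consists of linear maps $p_\gamma\colon U_{s(\gamma)}\to W_{t(\gamma)}$, almost all zero, indexed by the paths $\gamma$ of $\overline Q$, including the trivial paths $\epsilon_i$. For a module $M$ we put
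\[
p(M)=\sum_\gamma M_\gamma\otimes p_\gamma\colon\quad U(M):=\bigoplus_iM_i\otimes U_i\longrightarrow W(M):=\bigoplus_iM_i\otimes W_i .
\]
\end{definition}

We have $\dim\ker p(M)-\dim\coker p(M)=\theta(M)$. If $\theta(d)=0$ and $p$ has weight $m\theta$, then $M\mapsto\det p(M)$ is a section of $L_\theta^{\otimes m}$. For example, a representation $V$ of $Q$ gives the test
\begin{equation}\label{eq:V}
\bigoplus_{i\in Q_0}\Hom(V_i,M_i)\longrightarrow\bigoplus_{a\in Q_1}\Hom(V_{s(a)},M_{t(a)})
\end{equation}
of weight $\langle\dimv V,-\rangle$, with kernel $\Hom(V,M)$ and cokernel $\Ext^1(V,M)$. Its determinant is the section $\sigma_V$ of \cite{BDFHMT}.

In each argument below, the modules involved are annihilated by all paths of some fixed length. We discard these paths, so that the tests of a given shape form a finite-dimensional vector space.

Suppose that $p_{\epsilon_i}$ has an invertible square block $P$. The corresponding block of $p(M)$ is $1\otimes P$ plus terms involving nontrivial cycles. Its inverse is given by a finite geometric series in paths. Its determinant is $(\det P)^{\dim M_i}$, because nontrivial cycles have trace zero. The Schur complement is therefore a test of the same weight with smaller $U_i$ and $W_i$. It has the same kernel and cokernel as $p$, and the same determinant up to a nonzero scalar. We call this \emph{elimination}.

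Put
\[
h_\theta(M)=\min_p\dim\ker p(M),\qquad f_\theta(M)=\max_{N\subseteq M}\theta(N),
\]
where $p$ runs over all tests of weight $\theta$. The minimum is attained by a general test of any given shape. Indeed, elimination turns a general test into a reduced one, and conversely one can add identity maps to a reduced test to obtain any shape. It follows that
\begin{equation}\label{eq:basic}
f_\theta(M)\leq h_\theta(M)\leq h_\theta(N)+h_\theta(M/N)\qquad\text{for all }N\subseteq M .
\end{equation}
Transposing tests gives $h_{-\theta}(M^\vee)=h_\theta(M)-\theta(M)$, and the same formula holds for $f$.

\section{Vanishing results}\label{sec:vanishing}

Crawley-Boevey \cite{CB} showed that the lower bound in \eqref{eq:basic} is asymptotically sharp for large multiples of the weight; see also \cite{KR}. We determine an explicit range in which it is attained, by studying minimal counterexamples.

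\subsection{Critical modules}

\begin{definition}
A module $M$ is \emph{$\theta$-natural} if $h_\theta(M)=f_\theta(M)$. It is \emph{$\theta$-critical} if it is not $\theta$-natural, but all its subquotients of smaller dimension are.
\end{definition}

Both notions are preserved when $(M,\theta)$ is replaced by $(M^\vee,-\theta)$. Simple modules are natural, and a module that is not natural has a critical subquotient. A semistable module $M$ is natural if and only if $\det p(M)\neq0$ for some test $p$.

\begin{lemma}\label{lem:critical}
If $M$ is $\theta$-critical, then
\begin{equation}\label{eq:star}
\theta(N)<\min\{0,\theta(M)\}\qquad\text{for all }0\neq N\subsetneq M .
\end{equation}
In particular $M$ is stable for the weight $(\dim M)\,\theta-\theta(M)\dim$, and its support is connected.
\end{lemma}

\begin{proof}
Choose $0\neq N\subsetneq M$ with $c=\theta(N)$ maximal. Then
\[
f_\theta(N)=\max\{0,c\},\quad f_\theta(M/N)=\max\{0,\theta(M)-c\},\quad f_\theta(M)=\max\{0,c,\theta(M)\}.
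\]
If $c\geq\min\{0,\theta(M)\}$, the first two numbers add up to the third. Since $N$ and $M/N$ are natural, so is $M$ by \eqref{eq:basic}. This contradiction proves \eqref{eq:star}. The rest follows from $\min\{0,\theta(M)\}\leq\theta(M)\dim N/\dim M$.
\end{proof}

\subsection{Reflections}\label{sec:reflections}

We use the reflection functors for preprojective algebras, see \cite{BK}. Unlike those for path algebras, they are available at every vertex.

Let $i$ be a vertex with $\theta_i<0$, and let $M$ be a module for which $\inn\colon\widetilde M_i\to M_i$ is surjective. Define a module $M'$ by replacing $M_i$ with $M'_i=\ker(\inn)$, taking $\out'$ to be the inclusion and $\inn'=\out\circ\inn$. Paths between vertices different from $i$ act in the same way on $M$ and $M'$. We recover $M$ functorially from $M'$ through $M_i=\coker(\out')$.

Let $s_i(x)=x-(x,e_i)e_i$ and $\theta'=\theta\circ s_i$. Then $\dimv M'=s_i(\dimv M)$ and $\theta'_i=-\theta_i>0$.

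Tests can be transported in both directions.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Let $p'$ be a test of weight $\theta'$ with $W'_i=0$. Every nontrivial path starting at $i$ factors through $\out'$, so $p'(M')$ extends from $M'_i\otimes U'_i$ to $\widetilde M_i\otimes U'_i$ by a formula in paths. Adjoin to this extension the component $\inn\otimes1\colon\widetilde M_i\otimes U'_i\to M_i\otimes U'_i$. The result is $p(M)$ for a test $p$ of weight $\theta$. The two-term complex $p'(M')$ is a subcomplex of $p(M)$, and the quotient is the identity of $M_i\otimes U'_i$.
\item\label{T2} Let $p$ be a test of weight $\theta$ with $U_i=0$. Every nontrivial path ending at $i$ factors through $\inn$, so $p(M)$ lifts from $M_i\otimes W_i$ to $\widetilde M_i\otimes W_i$. Adjoin to this lift the component $\out'\otimes1\colon M'_i\otimes W_i\to\widetilde M_i\otimes W_i$. The result is $p'(M')$ for a test $p'$ of weight $\theta'$. It has the identity of $M'_i\otimes W_i$ as a subcomplex, with quotient $p(M)$.
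\end{enumerate}
In both cases the kernels agree. When the determinants are defined, they agree up to an invertible factor that is the same for all tests of a given shape.

\begin{lemma}\label{lem:reflection}
If $M'$ is $\theta'$-natural, then $M$ is $\theta$-natural. If $M$ is $\theta$-stable, then $M'$ is $\theta'$-stable.
\end{lemma}

\begin{proof}
Applying \ref{T1} to reduced tests gives $h_\theta(M)\leq h_{\theta'}(M')$. For a submodule $X\subseteq M'$, put $Y_j=X_j$ for $j\neq i$ and $Y_i=\inn(\widetilde X_i)$. This is a submodule of $M$, since $\out\circ\inn=\out'\circ\inn'$ preserves $\widetilde X_i$. We have $\dim Y_i\leq\dim\widetilde X_i-\dim X_i$, and as $\theta_i<0$ this gives $\theta'(X)\leq\theta(Y)$. Hence $f_{\theta'}(M')\leq f_\theta(M)$, and the first claim follows.

Now let $M$ be stable and $0\neq X\subsetneq M'$. Then $Y\neq0$, because $X_i\subseteq\widetilde X_i$. If $X_j\neq M_j$ for some $j\neq i$, then $\theta'(X)\leq\theta(Y)<0$. Otherwise $\theta'(X)=\theta_i\dim(M'/X)<0$.
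\end{proof}

\begin{lemma}\label{lem:canreflect}
Let $M$ be a module that is not simple and satisfies \eqref{eq:star}, and suppose that $(\dimv M,e_i)>0$. After possibly replacing $(M,\theta)$ by $(M^\vee,-\theta)$, the reflection $M'$ at $i$ is defined, and $\dim M'<\dim M$.
\end{lemma}

\begin{proof}
If $\theta_i\leq0$, then by \eqref{eq:star} the module $S(i)$ is not a quotient of $M$, so $\inn$ is surjective. If $\theta_i\geq0$, then $S(i)$ is not a submodule, so $\out$ is injective. Both together would give $\dim\widetilde M_i\geq2\dim M_i$, contrary to $(\dimv M,e_i)>0$. So $\theta_i\neq0$. Condition \eqref{eq:star} is preserved by duality, so we may assume $\theta_i<0$. Finally $\dim M'=\dim M-(\dimv M,e_i)$.
\end{proof}

The lemma applies to critical modules and to $\theta$-stable modules that are not simple.

\subsection{An inequality for critical modules}

The next lemma is due to Iwamasa \cite[Section~2.3]{Iwamasa}. We reproduce its short proof.

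\begin{lemma}\label{lem:operator}
Let $D$ be a central division algebra of dimension $m^2$ over a field $K$. If the $K$-linear map $\Psi\colon D\to D$, $\xi\mapsto\sum_{l=1}^ry_l\xi z_l$, is nonzero, then $r\cdot\rk_K\Psi\geq m^2$.
\end{lemma}

\begin{proof}
We may assume that the $z_l$ are linearly independent over $K$ and that $y_1\neq0$. Since $D\otimes_KD^{\mathrm{op}}\cong\End_K(D)$, the vectors $(\xi z_l)_l$ for $\xi\in D$ span the right $D$-vector space $D^r$. So there are $\xi_1,\dots,\xi_r,t_1,\dots,t_r\in D$ such that $\sum_b\xi_bz_lt_b$ equals $1$ for $l=1$ and $0$ otherwise. Then $\sum_{b=1}^r\Psi(\xi\xi_b)t_b=y_1\xi$. This writes a bijection of $D$ as a sum of $r$ maps of rank at most $\rk_K\Psi$.
\end{proof}

Call a subset $\Sigma\subseteq Q_0$ \emph{Dynkin} if the full subgraph on it is a possibly empty disjoint union of Dynkin graphs.

\begin{proposition}\label{prop:key}
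Let $m\geq1$ and let $M$ be an $m\theta$-critical module. Let $\Sigma$ be a Dynkin subset, and let $r\geq0$ satisfy $\dim M_i\leq r$ for all $i\notin\Sigma$. Then
\[
m^2\leq r\,(\dim M_j-1)\qquad\text{for every vertex $j$ with }M_j\neq0 .
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be the quotient of $\Pi$ by all paths of some large length, and let $J\subseteq\Lambda$ be the ideal generated by the $\epsilon_i$ with $i\notin\Sigma$. We choose the length so that $M$ is a $\Lambda$-module and $\Lambda/J$ is the preprojective algebra of $\Sigma$.

Let $(U_i,W_i)$ be the reduced shape of weight $\theta$, and let $\cP$ be the space of tests of this shape modulo the relations of $\Lambda$. The reduced tests of weight $m\theta$ then form the space
\[
T=\cP\otimes\Mat_m(\CC)\cong\Hom_\Lambda(P_1,P_0),
\]
where $P_0$ and $P_1$ are the projective modules representing the functors $U(-)\otimes\CC^m$ and $W(-)\otimes\CC^m$.

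For $p\in T$, let $A_p\subseteq M$ be the sum of the images of all maps $\coker p\to M$. Equivalently, $A_p$ is the smallest submodule with $\ker p(M)\subseteq U(A_p)\otimes\CC^m$. It depends only on the orbit of $p$ under $\Aut P_0\times\Aut P_1$.

Choose an invariant dense open subset $T^\circ\subseteq T$ on which $\rk p(M)$ and $\dim(A_p)_j$ are constant, and on which $p$ modulo $J$ lies in the open orbit of Proposition~\ref{prop:known}\ref{known1}. Then $\varphi(p)=(A_p)_j$ defines a morphism from $T^\circ$ to a Grassmannian of subspaces of $M_j$. Constancy of the rank gives
\begin{equation}\label{eq:tangent}
q(M)\ker p(M)\subseteq\im p(M)\qquad\text{for }p\in T^\circ,\ q\in T .
\end{equation}
As $q$ varies, the left-hand sides span $W(A_p)\otimes\CC^m$.

\emph{Step 1: $\varphi$ is not constant.} Suppose it has the constant value $B$. If $B\neq M_j$, let $N\subsetneq M$ be the largest submodule with $N_j\subseteq B$. It contains $A_p$ for all $p\in T^\circ$, so $\ker p(M)=\ker p(N)$. Hence
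\[
h_{m\theta}(M)=h_{m\theta}(N)=f_{m\theta}(N)\leq f_{m\theta}(M).
\]
If $B=M_j$, let $N\neq0$ be the submodule generated by $M_j$. It lies in $A_p$ for all $p\in T^\circ$, so $\coker p(M)=\coker p(M/N)$ by \eqref{eq:tangent}. Hence
\[
h_{m\theta}(M)=m\theta(N)+h_{m\theta}(M/N)=m\theta(N)+f_{m\theta}(M/N)\leq f_{m\theta}(M).
\]
In both cases $M$ would be natural. So $\varphi$ is not constant, and in particular $b:=\dim\varphi(p)$ is at most $\dim M_j-1$.

\emph{Step 2: reduction to directions of small rank.} Suppose now that $rb<m^2$. We will show that the differential $\mathrm d\varphi$ vanishes, which contradicts Step~1.

Let $\cP_J\subseteq\cP$ be spanned by the tests $q_0$ given by a single path that meets a vertex outside $\Sigma$, with a coefficient of rank one. Each such $q_0$ satisfies $\rk q_0(M)\leq r$. Endomorphisms of projective modules lift from $\Lambda/J$ to $\Lambda$. So at every $p\in T^\circ$, the space $T$ is the sum of $\cP_J\otimes\Mat_m(\CC)$ and the tangent space to the orbit. It is therefore enough to show that $\mathrm d\varphi$ vanishes on $q_0\otimes\Mat_m(\CC)$ for each of these $q_0$.

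\emph{Step 3: passing to a division algebra.} Choose a field $K\supseteq\CC$ and a central division algebra $D$ of dimension $m^2$ over it, for instance the symbol algebra $(x,y)_m$ over $\CC(x,y)$. Fix an isomorphism $D\otimes_K\overline K\cong\Mat_m(\overline K)$. Then $\cP\otimes D$ is a $K$-form of $T\otimes\overline K$, and so is Zariski dense in it. It suffices to prove that $\mathrm d\varphi_p(q)=0$ for $p\in(\cP\otimes D)\cap T^\circ(\overline K)$ and $q=q_0\otimes\xi$ with $\xi\in D$.

Regard $p(M)$ and $q(M)$ as right $D$-linear maps $U(M)\otimes D\to W(M)\otimes D$. Over $\overline K$ each becomes a direct sum of $m$ copies of the map considered before. Let $H$ be the kernel of $p(M)$, and choose a right $D$-linear map $G$ with $p(M)\,G\,p(M)=p(M)$.

Let $\pi\colon U(M)\to M_j$ run over the maps $M_\gamma\otimes\lambda$, where $\gamma$ is a path ending at $j$ and $\lambda\in U_{s(\gamma)}^\vee$. Then $\varphi(p)=B\otimes_K\overline K$, where $B\subseteq M_j\otimes K$ is the smallest $K$-subspace with $\pi(H)\subseteq B\otimes_KD$ for all $\pi$.

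By \eqref{eq:tangent}, an element $v\in H$ deforms to the element $v-t\,Gq(M)v$ of the kernel of $(p+tq)(M)$ modulo $t^2$. Viewing $\mathrm d\varphi_p(q)$ as a linear map from $\varphi(p)$ to $(M_j\otimes\overline K)/\varphi(p)$, we obtain
\begin{equation}\label{eq:derivative}
(\mathrm d\varphi_p(q)\otimes1)(\pi v)\equiv-\pi Gq(M)v\pmod{\varphi(p)\otimes_KD}.
\end{equation}

Fix $v$, $\pi$ and a $K$-linear form $\ell$ on $M_j\otimes K$ that vanishes on $B$, and consider
\[
\Psi\colon D\to D,\qquad\xi\mapsto\ell\pi G\,(q_0(M)\otimes\xi)\,v .
\]
Write $q_0(M)$ as a sum of $r$ maps of rank at most one. Since $G$ is right $D$-linear, this puts $\Psi$ in the form $\xi\mapsto\sum_{l=1}^ry_l\xi z_l$.

On the other hand, $\pi v$ has $b$ coordinates in $D$ with respect to a basis of $B$. By \eqref{eq:derivative}, every $\Psi(\xi)$ lies in their span over $\overline K$, hence in their span over $K$. So $\rk_K\Psi\leq b$, and Lemma~\ref{lem:operator} gives $\Psi=0$.

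Thus the right-hand side of \eqref{eq:derivative} vanishes for all $v$ and $\pi$. By the minimality of $B$, we conclude that $\mathrm d\varphi_p(q)=0$.
\end{proof}

\subsection{Effective bounds for fundamental dimension vectors}

\begin{lemma}\label{lem:tame}
A module supported on a full subgraph $\Delta$ that is Dynkin or extended Dynkin is natural for every weight.
\end{lemma}

\begin{proof}
Take a counterexample $M$ of minimal dimension, allowing all weights. It is critical. In the Dynkin case this contradicts Proposition~\ref{prop:key} with $m=1$ and $r=0$.

In the extended Dynkin case, Lemmas~\ref{lem:reflection} and~\ref{lem:canreflect} and the minimality of $M$ show that $\dimv M$ is fundamental. So it is a multiple of $\delta$, and it equals $\delta$ by Lemma~\ref{lem:critical} and Proposition~\ref{prop:known}\ref{known2}. Then $\dim M_j=1$ at an extending vertex $j$, which again contradicts Proposition~\ref{prop:key}.
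\end{proof}

\begin{theorem}\label{thm:natural}
Let $d$ be fundamental, and let $m$ be a positive integer with $m^2\geq-6(d,d)$. Then every module of dimension vector at most $d$ is $m\theta$-natural, for every weight $\theta$.
\end{theorem}

\begin{proof}
Otherwise there is an $m\theta$-critical module $M$ with $\dimv M\leq d$. Let $\Gamma$ be the full subgraph on its support. It is connected, and by Lemma~\ref{lem:tame} it is neither Dynkin nor extended Dynkin.

Let $r\geq0$ be the least integer for which $\Sigma=\{i\in\Gamma\mid d_i>r\}$ is Dynkin. Then $r\geq1$, and the full subgraph on $\{i\in\Gamma\mid d_i\geq r\}$ contains an extended Dynkin subgraph $\Delta$, not necessarily full. Let $\delta$ be its minimal imaginary root, extended by zero. The entries of $\delta$ are at most $6$, so $r\delta\leq6d$. Since $d$ is fundamental,
\[
-r\,(d,\delta)\leq-6\,(d,d).
\]
As $\delta$ lies in the radical of the symmetric form of $\Delta$, we have
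\[
-(d,\delta)=\sum_{a\in Q_1,\ a\notin\Delta}\bigl(\delta_{s(a)}d_{t(a)}+\delta_{t(a)}d_{s(a)}\bigr).
\]
The graph $\Gamma$ is connected and different from $\Delta$, so one of its edges lies outside $\Delta$ and has an endpoint in $\Delta$. If $j\in\Gamma$ is the other endpoint, then $d_j\leq-(d,\delta)$. Proposition~\ref{prop:key} now gives
\[
m^2\leq r(d_j-1)<-r\,(d,\delta)\leq-6\,(d,d),
\]
a contradiction.
\end{proof}

\section{Global generation and very ampleness}\label{sec:main}

\subsection{Global generation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We must show that $h_{m\theta}$ vanishes on every polystable representation of dimension vector $d$. By \eqref{eq:basic} it is enough to treat each stable summand $M$. Put $x=\dimv M$. Varying this summand while fixing the others shows that $1-\langle x,x\rangle\leq n$, so that
\[
m^2\geq12(n-1)\geq-6(x,x).
\]

View $M$ as a module. By Lemmas~\ref{lem:reflection} and~\ref{lem:canreflect}, finitely many dualities and reflections turn it into a stable module that is simple or has fundamental dimension vector. These operations preserve both $(x,x)$ and the divisibility of the weight $m\theta$ by $m$. The resulting module is natural, by Theorem~\ref{thm:natural} if it is not simple. By Lemma~\ref{lem:reflection}, $M$ is $m\theta$-natural, so $h_{m\theta}(M)=f_{m\theta}(M)=0$.
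\end{proof}

\subsection{Separating points and tangent vectors}

We say that a module $M$ with $\theta(M)=0$ \emph{has a simple zero in weight $\theta$} if, for some shape of that weight, the polynomial $p\mapsto\det p(M)$ has a zero at which its differential does not vanish. The next lemma is the only place where we use the hypothesis of Theorem~\ref{thm:B}\ref{B1}, beyond the stability of the representations to be separated.

\begin{lemma}\label{lem:simplezero}
Under the assumptions of Theorem~\ref{thm:B}\ref{B1}, every stable representation $M$ of dimension vector $d$ has a simple zero in weight $m_0\theta$.
\end{lemma}

\begin{proof}
We may replace $Q$ by the support of $d$. Then $\theta=\langle\alpha,-\rangle$ with $\alpha\in\NN^{Q_0}$ \cite[Section~2.3]{BDFHMT}. All entries of $\alpha$ are positive, since otherwise $M$ would be injective \cite[Section~4.3]{BDFHMT} and $n$ would be $0$.

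Consider the semi-invariant $c_M\colon V\mapsto\sigma_V(M)$ on representations of dimension vector $m_0\alpha$, defined by \eqref{eq:V}. By \cite{DW}, the semi-invariants of an acyclic quiver are spanned by the functions $\sigma_V$, and also by the functions $c_N$. So $c_M\neq0$ by the proof of Theorem~\ref{thm:A}. The character of a nonzero $c_N$ is given by the numbers $\langle e_i,\dimv N\rangle$ for $i\in Q_0$, and these determine $\dimv N$. In particular $c_M$ is not constant.

Suppose that $c_M$ is a product of two nonconstant polynomials. They are semi-invariants, with nontrivial characters because $Q$ is acyclic. Hence there are nonzero representations $N_1,N_2$ with $c_{N_1}c_{N_2}\neq0$ and $\dimv N_1+\dimv N_2=d$. Then $N_1\oplus N_2$ is semistable but not stable, which is excluded. So $c_M$ is irreducible, and its general zero is simple.
\end{proof}

Let $R$ be $\CC\times\CC$ or $\CC[t]/(t^2)$. A \emph{stable family} of rank $d$ over $R$ will mean a module $\cF$ with an $R$-action such that
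\begin{itemize}
\item each $\cF_i$ is free of rank $d_i$ over $R$,
\item the fibers of $\cF$ over the closed points of $\operatorname{Spec}R$ are $\theta$-stable, and
\item all nontrivial cycles have trace zero over $R$.
\end{itemize}
The last condition is automatic for representations of $Q$. It ensures that elimination changes $\det p(\cF)\in R$ only by a factor in $\CC^\times$.

We call $\cF$ \emph{nonconstant} if it is not isomorphic to $M\otimes R$ for any module $M$. It is then a sum of two non-isomorphic stable modules, or a nonsplit self-extension of a stable module. In either case its only submodules with $\theta=0$ are the $\mathfrak a\cF$, for ideals $\mathfrak a\subseteq R$.

We say that $\cF$ is \emph{separated in weight $m\theta$} if, for some shape of that weight and fixed $R$-bases, the determinants $\det p(\cF)$ span $R$ over $\CC$.

\begin{proposition}\label{prop:separate}
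Let $\cF$ be a nonconstant stable family whose rank $d$ is fundamental. Let $m_1,m_2$ be positive integers with $m_1^2\geq-24(d,d)$ and $m_2^2\geq-6(d,d)$. If a fiber of $\cF$ has a simple zero in weight $m_2\theta$, then $\cF$ is separated in weight $(m_1+m_2)\theta$.
\end{proposition}

\begin{proof}
Let $(U^2,W^2)$ be a shape of weight $m_2\theta$ exhibiting the simple zero. Let $(U^1,W^1)$ be a shape of weight $m_1\theta$ with $W^1_i\neq0$ for all $i$. Suppose that the determinants of all tests of shape $(U^1\oplus U^2,W^1\oplus W^2)$ lie on a line in $R$.

By Theorem~\ref{thm:natural}, each of the two shapes has a test that is invertible on $\cF$. Choose bases in which these two tests have determinant $1$. The line is then $\CC\subset R$. Taking direct sums with these two tests, we see that $\det p_1(\cF)$ and $\det p_2(\cF)$ lie in $\CC$ for all tests $p_1,p_2$ of the respective shapes.

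Take $p_2$ to be the simple zero. Since the determinant takes values in $\CC$, we have $\det p_2(\cF)=0$, and its derivative in some direction is a unit of $R$. So $p_2(\cF)$ is equivalent over $R$ to $\operatorname{diag}(1,\dots,1,0)$. Its adjugate is therefore $v\otimes w$, where $v\in U^2(\cF)$ is nonzero in every fiber and $w\colon W^2(\cF)\to R$ is surjective.

Let $p_1(\cF)$ be invertible, and let $q$ and $q'$ be arbitrary tests from $U^2$ to $W^1$ and from $U^1$ to $W^2$. Evaluating all tests on $\cF$, we have
\[
\det\begin{pmatrix}p_1&zq\\ q'&p_2\end{pmatrix}=-z\,\det(p_1)\;w(q'p_1^{-1}qv)+O(z^2).
\]
If $\tau\colon R\to\CC$ is a linear form with kernel $\CC$, it follows that
\begin{equation}\label{eq:green}
\tau w(q'p_1^{-1}qv)=0 .
\end{equation}

Now forget the $R$-action. Let $X\subseteq\cF$ be the smallest submodule with $v\in U^2(X)$, and let $Y\subseteq\cF$ be the largest submodule with $\tau w(W^2(Y))=0$. Neither depends on $p_1$. The vectors $qv$ span $W^1(X)$, and the common kernel of the forms $\tau wq'$ is $U^1(Y)$. So \eqref{eq:green} says that
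\[
W^1(X)\subseteq p_1\bigl(U^1(Y)\bigr)\subseteq W^1(Y).
\]
Hence $X\subseteq Y$, and the map $\coker p_1(X)\to\coker p_1(Y)$ is zero. Since $p_1(Y)$ is injective, the snake lemma gives
\[
\dim\ker p_1(Y/X)=\dim\coker p_1(X)=-m_1\theta(X).
\]
This holds for general $p_1$, so $h_{m_1\theta}(Y/X)=-m_1\theta(X)$.

The module $Y/X$ has dimension vector at most $2d$, so it is $m_1\theta$-natural by Theorem~\ref{thm:natural}. Thus there is a submodule $N$ with $X\subseteq N\subseteq Y$ and $\theta(N)=0$. It has the form $\mathfrak a\cF$. Since $v\in U^2(N)$ is nonzero in every fiber, $\mathfrak a=R$. But then $Y=\cF$ and $\tau w=0$, although $w$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\ref{B1}]
A pair of distinct points of $\Mss$, or a nonzero tangent vector, is given by a nonconstant stable family $\cF$ of representations of $Q$. We must show that $\cF$ is separated in weight $m\theta$. By Lemma~\ref{lem:simplezero}, its fibers have simple zeros in weight $m_0\theta$.

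Since $(d,d)=2-2n\leq0$, the dualities and reflections in the proof of Theorem~\ref{thm:A} lead to a fundamental dimension vector. They depend only on $d$ and $\theta$, so we can apply them to $\cF$. Duality preserves all the properties involved. We check the effect of a reflection $\cF\mapsto\cF'$ at a vertex with $\theta_i<0$.

First, $\cF'$ is a stable family. The kernel $\cF'_i$ is free and commutes with passage to fibers, which are stable by Lemma~\ref{lem:reflection}. Traces of cycles are unchanged, because every nontrivial cycle meets a vertex other than $i$. The family $\cF'$ is nonconstant because $\cF$ can be recovered from it.

Second, if a fiber $M$ has a simple zero in weight $m_0\theta$, then $M'$ has one in weight $m_0\theta'$. The tests for which $p_{\epsilon_i}$ is not injective have codimension at least two, since $\dim U_i<\dim W_i$. So we can choose the simple zero outside this locus, eliminate $U_i$ in a neighborhood of it, and apply \ref{T2}.

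Third, if $\cF'$ is separated in weight $m\theta'$, then $\cF$ is separated in weight $m\theta$. The determinants still span $R$ when $p'$ runs over a dense open set on which $W'_i$ can be eliminated. After this elimination, \ref{T1} multiplies all determinants by the same unit of $R$.

We may therefore assume that $d$ is fundamental. As $-6(d,d)=12(n-1)$, Proposition~\ref{prop:separate} applies with $m_2=m_0$ and $m_1=m-m_0\geq2m_0$.
\end{proof}

\subsection{Projective normality}

\begin{proof}[Proof of Theorem~\ref{thm:B}\ref{B2}]
The variety $\Mss$ is the projective spectrum of the ring of semi-invariants with weights in $\NN\theta$ \cite{King}. This ring has rational singularities \cite{Boutot}, so its local cohomology at the vertex vanishes in nonnegative degrees. Hence $H^i(\Mss,L_\theta^{\otimes l})=0$ for all $i>0$ and $l\geq0$.

Let $c\geq m_0$. By Theorem~\ref{thm:A}, the ample line bundle $L_\theta^{\otimes c}$ is globally generated, and $L_\theta^{\otimes l}$ is $0$-regular with respect to it whenever $l\geq nc$. By Mumford's theorem \cite[Theorem~1.8.5]{Laz}, the multiplication map
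\[
H^0(L_\theta^{\otimes l})\otimes H^0(L_\theta^{\otimes c})\longrightarrow H^0(L_\theta^{\otimes(l+c)})
\]
is surjective for $l\geq nc$. Taking $c=m_0$ gives the bound on the degrees of generators.

If $m\geq2nm_0$, write $m$ as a sum of integers $c$ with $m_0\leq c<2m_0$. Applying the surjectivity repeatedly shows that $H^0(L_\theta^{\otimes km})\otimes H^0(L_\theta^{\otimes m})\to H^0(L_\theta^{\otimes(k+1)m})$ is surjective for all $k\geq1$. Since $L_\theta$ is ample and $\Mss$ is normal, $L_\theta^{\otimes m}$ gives a projectively normal embedding.
\end{proof}

\end{document}
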